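\documentclass{amsart}
\usepackage{palatino}
\usepackage{amsthm, amsmath, amssymb}
\usepackage[hmargin=3cm, vmargin=3cm]{geometry}
\usepackage[breaklinks]{hyperref}

\theoremstyle{plain}
\newtheorem*{thm}{Theorem}
\newtheorem*{prop}{Proposition}
\newtheorem*{lem}{Lemma}

\newcommand\pr{\noindent\textit{Proof} : }
\newcommand\Hom{\operatorname{Hom}}
\newcommand\C{\mathbb{C}}
\renewcommand\P{\mathbb{P}}
\newcommand\J{\mathfrak{J}}

\begin{document}
\title{Sections of a cubic threefold: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short proof of Beauville's theorem that every smooth cubic threefold has the general cubic surface among its hyperplane sections.
\end{abstract}
\maketitle

\section{Introduction}
Beauville proved in \cite{B} that the general cubic surface occurs as a hyperplane section of any given smooth complex cubic threefold $X$; the case of the Fermat cubic goes back to Sylvester. The hard part is the \emph{weak Lefschetz property} of the Jacobian ring of $X$, which he quotes from Alzati and Re \cite{A-R}. Their proof is a case analysis on an incidence variety, involving dimension estimates for families of quadrics and of planes, and vector bundles on a line. Bricalli, Favale and Pirola \cite{BFP} gave another proof, in the spirit of the Gordan--Noether theorem.

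In this note we prove Beauville's theorem, Lefschetz property included, from the classical theorems of Bertini and Macaulay. As in \cite[\S 4]{A-R} we differentiate a relation $\ell Q=0$ with respect to the linear form $\ell$, and as in \cite[\S 2]{BFP} we iterate. The new point is to do this with functions on a set of 16 points, rather than in the Jacobian ring itself. A one-line identity then produces idempotents, and we conclude because these are finite in number.

\section{Proofs}
We write $R=\C[X_0,\ldots ,X_4]$, and fix an equation $F\in R_3$ of the smooth cubic $X\subset\P^4$. The partial derivatives $F'_i$ generate an ideal $J$, and $\J=R/J$ is the Jacobian ring.

Recall Macaulay's theorem \cite[Theorem 6.19]{V}: if $N$ forms of degree $e$ in $N$ variables have no nontrivial common zero, the quotient $A$ of the polynomial ring by these forms is zero in degree $>\sigma:=N(e-1)$, and the products $A_k\times A_{\sigma-k}\rightarrow A_\sigma\cong\C$ are perfect pairings. Since $X$ is smooth this applies to $\J$, with $\sigma=5$.

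The following bound is known (\cite[\S 6]{A-R}; see also \cite[\S 4]{BFP}).

\begin{lem}
The linear forms which annihilate a nonzero element $Q$ of $\J_2$ form a space of dimension $\leq 2$.
\end{lem}
\pr Suppose that three independent linear forms $a,b,c$ annihilate $Q$. They define a line in $\P^4$, on which two general elements of $J_2$ have no common zero. By Macaulay's theorem with $N=e=2$, the ring $\J/(a,b,c)$ is zero in degree $3$. Hence $Q\,\J_3=0$, and $Q=0$ by duality.\qed

\begin{prop}
For a general $\ell\in R_1$, the map $\times\ell:\J_2\rightarrow\J_3$ is injective.
\end{prop}
\pr By Bertini's theorem, $J_2$ has a basis $q_0,\ldots,q_4$ such that the equations $q_1=\cdots=q_4=0$ define a reduced finite subscheme $Z$ of $\P^4$. As $Z$ is a complete intersection, its homogeneous coordinate ring is $B:=R/(q_1,\ldots,q_4)$. The quadric $q_0$ vanishes nowhere on $Z$, so we can represent each point of $Z$ by a vector at which $q_0=1$. Evaluation at these vectors embeds each $B_k$ in the algebra $\C^Z$ of functions on $Z$, compatibly with products. Multiplication by $q_0$ becomes an inclusion $B_{k-2}\subset B_k$, and
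\[\J_k=B_k/B_{k-2}\,.\]
Note that $B_0$ consists of the constant functions, and that $B_1=R_1$.

Injectivity being an open condition, we assume that $\times\ell$ is never injective and look for a contradiction. Over the open subset of $R_1$ where the rank of $\times\ell$ is largest, the kernels form a nonzero vector bundle. Lifting a nowhere vanishing local section to $B_2$, we get a nonempty open subset $U$ of $R_1$ and, for $\ell\in U$, a \emph{nonconstant} function $u\in\C^Z$, depending holomorphically on $\ell$, such that
\[u\in B_2\qquad\text{and}\qquad m:=\ell u\in B_1\,.\]

We claim that \emph{$u^k\in B_2$ for all $k\geq 1$ and all $\ell\in U$}. This holds for $k=1$; assume it for some $k$. For $a\in R_1$, let $\partial_a$ denote the derivative with respect to $\ell$ in the direction $a$. Since $B_1$ and $B_2$ are fixed subspaces of $\C^Z$, we have $\partial_am\in B_1$ and $\partial_a(u^k)\in B_2$. Multiplying the equality $\partial_am=au+\ell\,\partial_au$ by $u^k$ gives
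\begin{equation}\label{key}
a\,u^{k+1}=u^k\,\partial_am-\frac{1}{k}\,m\,\partial_a(u^k)\ \in B_3\,.
\end{equation}
Now $u^{k+1}=u\cdot u^k$ lies in $B_4$, and (\ref{key}) says that its class in $\J_4=B_4/B_2$, multiplied by any $a\in R_1$, gives zero in $\J_5=B_5/B_3$. By duality this class is zero. Thus $u^{k+1}\in B_2$, which proves the claim.

Fix $\ell\in U$. Let $\lambda\neq\lambda'$ be two values of $u$, and let $\varepsilon,\varepsilon'$ be the characteristic functions of the subsets $u^{-1}(\lambda)$, $u^{-1}(\lambda')$ of $Z$. By Lagrange interpolation $\varepsilon$ and $\varepsilon'$ are polynomials in $u$, so they belong to $B_2$. They are not constant, so their classes in $\J_2=B_2/B_0$ are nonzero; let $K_\varepsilon$ and $K_{\varepsilon'}$ be the annihilators of these classes in $R_1$. Since $(m-\lambda\ell)\,\varepsilon=\ell\,(u-\lambda)\,\varepsilon=0$, we have $m-\lambda\ell\in K_\varepsilon$, and likewise $m-\lambda'\ell\in K_{\varepsilon'}$. Subtracting, we find
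\[\ell\in K_\varepsilon+K_{\varepsilon'}\,.\]
By the Lemma this subspace has dimension $\leq 4$, while $\dim R_1=5$. As $Z$ has only finitely many subsets, the open set $U$ is covered by finitely many proper subspaces of $R_1$, which is absurd.\qed

\begin{thm}
A general cubic surface is isomorphic to $X\cap H$ for some hyperplane $H\subset\P^4$. Equivalently, the smooth hyperplane sections of $X$ dominate the moduli space of smooth cubic surfaces.
\end{thm}
\pr Consider the map $\Phi:\varphi\mapsto F\circ\varphi$, from the open set of injective maps in $\Hom(\C^4,\C^5)$ to the space of cubic forms on $\C^4$. Its differential at $\varphi$ is
\[(\psi_0,\ldots,\psi_4)\longmapsto\sum\psi_i\cdot(F'_i\circ\varphi)\,,\]
where the $\psi_i$ are linear forms on $\C^4$. If $\varphi$ identifies $\C^4$ with the hyperplane $\ell=0$, the cokernel of this differential is $R_3/(J_3+\ell R_2)=\J_3/\ell\,\J_2$. By duality $\dim\J_2=\dim\J_3$, so the Proposition shows that this cokernel is zero for $\ell$ general. Hence $\Phi$ is dominant. A general cubic form can therefore be written $F\circ\varphi$ with $\varphi$ injective, and $\varphi$ maps the surface it defines isomorphically onto a hyperplane section of $X$.\qed

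\medskip
\noindent\emph{Remarks}$.-\ 1)$
The argument is not limited to cubic threefolds. Let $\J$ be the quotient of $\C[X_0,\ldots,X_n]$ by $n+1$ forms of degree $e$ without common zero in $\P^n$, and assume $\sigma:=(n+1)(e-1)>2e$. Then \emph{$\times\ell:\J_e\rightarrow\J_{e+1}$ is injective for $\ell$ general}.

Indeed, suppose that $r$ independent linear forms annihilate a nonzero element of $\J_e$. As in the Lemma, the quotient of $\J$ by these forms is zero in degree $>(n+1-r)(e-1)$, and it is nonzero in degree $\sigma-e$ by duality. Hence $r(e-1)\leq e<\sigma/2$, that is, $2r<n+1$. In the proof of the Proposition we now have $\J_k=B_k/B_{k-e}$, $u\in B_e$ and $m\in B_1$. If $u^k\in B_e$, the identity in (\ref{key}) gives $au^{k+1}\in B_{e+1}$. So the class of $u^{k+1}$ in $\J_{2e}$ is annihilated by all linear forms; it is zero because $2e<\sigma$, and $u^{k+1}\in B_e$. We end as before, the subspaces $K_\varepsilon+K_{\varepsilon'}$ having dimension $<n+1$.

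\smallskip
2) Remark 1 applies, with $e=d-1$, to the Jacobian ring of any smooth hypersurface of degree $d$ in $\P^n$, provided $d,n\geq 3$ and $(d,n)\neq(3,3)$. According to \cite[\S 2, Remark 1]{B}, the injectivity of $\times\ell:\J_{d-1}\rightarrow\J_d$ for general $\ell$ implies that the hyperplane sections have \emph{maximal variation}: the map sending a smooth section to its isomorphism class has finite general fibers. For $d\geq 4$ this was obtained by a different method in \cite{BMMN}. The case of cubics in $\P^n$ with $n\geq 5$, which is not covered there, appears to be new.

\begin{thebibliography}{BMMN}
\bibitem[A-R]{A-R} A. Alzati, R. Re, \emph{Complete intersections of quadrics and the weak Lefschetz property}. Collect. Math. \textbf{70} (2019), 283--294. Section numbers refer to arXiv:1802.06253.

\bibitem[B]{B} A. Beauville, \emph{Hyperplane sections of cubic threefolds}. arXiv:2501.07586 (2025).

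\bibitem[BFP]{BFP} D. Bricalli, F. F. Favale, G. P. Pirola, \emph{A theorem of Gordan and Noether via Gorenstein rings}. Selecta Math. (N.S.) \textbf{29} (2023), Paper No. 74.

\bibitem[BMMN]{BMMN} M. Boij, J. Migliore, R. M. Mir\'o-Roig, U. Nagel, \emph{Lefschetz properties of complete intersections and maximal variation of hyperplane sections}. arXiv:2610.25521 (2026).

\bibitem[V]{V} C. Voisin, \emph{Hodge theory and complex algebraic geometry II}. Cambridge Stud. Adv. Math. \textbf{77}, Cambridge University Press (2003).
\end{thebibliography}

\end{document}
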